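\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{reduction}{Reduction}
\DeclareMathOperator{\spn}{span}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ind}{\mathbf{1}}

\title{\textbf{Simple Algorithms for Online Matroid Selection with I.I.D.\ Weights}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matroid secretary problem was recently shown to be no harder than its rank-one case. We ask whether the same holds when the weights are drawn independently from one known distribution.

For buying a minimum cost basis, we show that it does. A one-line rule is $2$-competitive for every matroid, every arrival order and every distribution with monotone hazard rate. The same rule attains the rank-one optimum $(1+\gamma)^\gamma/\Gamma(1+\gamma)$ on a family of distribution classes indexed by $\gamma>0$.

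For maximization, we attain the optimal Hill--Kertz ratio $1.341\ldots$ in random order on every matroid with a transitive automorphism group. On arbitrary matroids we obtain the ratio $1.477\ldots$ in every order, which matches a recent guarantee for random order. The optimal ratio for maximization on general matroids remains open.
\end{abstract}

\section{Introduction}

In an online selection problem, the elements of a set $N$ arrive one at a time. Each reveals a weight and is at once accepted or rejected for good. When only one element may be accepted, there are three classical answers, depending on what is known about the weights. The best competitive ratio is $e$ for unknown weights in random order, and $2$ for independent weights with known distributions. For independent and identically distributed (i.i.d.) weights with a known distribution, it is the Hill--Kertz constant $\beta\approx1.3415$~\cite{HK82,Ker86,CFHOV21}, defined by
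\begin{equation}\label{eq:beta}
\int_0^1\frac{dq}{q(1-\ln q)+\beta-1}=1 .
\end{equation}
Here an algorithm is \emph{$c$-competitive} if its expected weight is at least $1/c$ times the expected offline optimum. In a minimization problem, its expected cost must be at most $c$ times the expected optimum.

Applications in mechanism design led Babaioff, Immorlica and Kleinberg~\cite{BIK07} to allow any independent set of a matroid to be accepted. For more than a decade, the best ratio known for this \emph{matroid secretary problem} was $O(\log\log\mathrm{rank})$, due to Lachish~\cite{Lac14} and to Feldman, Svensson and Zenklusen~\cite{FSZ15}. In 2026 Singla~\cite{Sin26} obtained a constant, and Huang~\cite{Hua26} obtained the optimal ratio $e$. The second classical answer also extends to all matroids~\cite{KW12}, even with a single sample from each distribution~\cite{ABHHMS26}.

The third answer has not been extended. The usual analyses compare the algorithm with a fractional relaxation~\cite{Yan11,EHKS18,LS18}, against which no ratio below $e/(e-1)\approx1.582$ is possible even in rank one. For i.i.d.\ weights in random order, Esfandiari and Hajiaghayi~\cite{EH26} recently passed this barrier by collecting a $0.6767$ fraction of the optimum.

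There is a similar gap for minimization, where the algorithm must buy a basis. Some assumption on the distribution is necessary here. In rank one, Livanos and Mehta~\cite{LM24} found the tight asymptotic ratios in terms of the behavior of the distribution near zero, including the ratio $2$ for monotone hazard rates. We are not aware of an extension to general matroids.

\subsection{Arrival orders}

The algorithm of~\cite{FSZ15} is \emph{order-oblivious}: once it has seen a random sample, the remaining elements may come in any order. This property is what makes a selection algorithm usable as a posted-price mechanism when the seller has no control over arrivals~\cite{AKW14}.

Two of our three results hold in \emph{adversarial order}. By this we mean that an adversary names each next element after seeing all earlier weights and decisions, but without seeing the weights of the elements that have not yet arrived. The third result holds in uniformly \emph{random order}. The matroid and the distribution are always known in advance, and we make no claims about running time.

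\subsection{Our results}

Let $\gamma>0$. We call a distribution $F$ on $[0,\infty)$ \emph{$\gamma$-concave} if
\[
F^{-1}(1-e^{-t})=\varphi(t^\gamma)\qquad\forall t>0
\]
for some non-decreasing concave function $\varphi$. The $1$-concave distributions are those with a monotone hazard rate, such as the uniform and exponential distributions. The Weibull distribution with shape $1/\gamma$ is $\gamma$-concave. Our first result shows that, for each of these classes, the worst matroids are those of rank one.

\begin{theorem}\label{thm:min}
Let the costs be i.i.d.\ from a $\gamma$-concave distribution. For every matroid, there is an algorithm that buys a basis in adversarial order and has competitive ratio
\[
K_\gamma=\frac{(1+\gamma)^\gamma}{\Gamma(1+\gamma)} .
\]
No smaller ratio holds for the whole class, even in rank one and in random order.
\end{theorem}

Since $K_1=2$, the following is a special case.

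\begin{corollary}
Let the edge costs of a connected graph be i.i.d.\ with monotone hazard rate. In adversarial order, one can buy a spanning tree whose expected cost is at most twice the expected cost of a minimum spanning tree.
\end{corollary}

For maximization we need no assumption on the distribution beyond a finite mean. We call a matroid \emph{homogeneous} if, for every $p$, all elements have the same probability of being spanned by a random subset of the other elements with density $p$. Every matroid with a transitive automorphism group is homogeneous. Examples are uniform matroids, projective and affine geometries, and the graphic matroids of edge-transitive graphs.

\begin{theorem}\label{thm:hom}
For every direct sum of homogeneous matroids, there is a $\beta$-competitive algorithm for i.i.d.\ weights in random order.
\end{theorem}

The constant is optimal already in rank one~\cite{HK82,Ker86}. For a homogeneous matroid, the algorithm posts a single decreasing price and sells greedily.

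Finally, let $\xi\approx0.47767$ be the positive solution of $\xi^2=e^{-1-\xi}$.

\begin{theorem}\label{thm:max}
For every matroid, there is a $(1+\xi)$-competitive algorithm for i.i.d.\ weights in adversarial order.
\end{theorem}

We have $1/(1+\xi)\approx0.6767$, which is the constant that~\cite{EH26} states for random order. What is new in Theorem~\ref{thm:max} is that the order may be adversarial. For such orders we know of no earlier ratio below $e/(e-1)$.

These results fall short of the natural goal for maximization, which is the ratio $\beta$ on all matroids. We neither prove nor refute that statement.

\subsection{Further related results}

In the random assignment model, an unknown list of weights is matched to the elements uniformly at random. Constant ratios in this model were obtained by Soto~\cite{Sot13} and, for adversarial order, by Oveis Gharan and Vondr\'ak~\cite{OV13}. Both works decompose the matroid into uniformly dense minors. Our algorithms use no decomposition.

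Several of our ingredients come from earlier work. The expected optimum of the residual instance is used as a potential by Kleinberg and Weinberg~\cite{KW12}. Our first algorithm is a biased form of the \emph{Bayes selector} of Vera and Banerjee~\cite{VB21}, who take the action most likely to agree with the offline optimum and analyze its additive regret. In rank one, our second algorithm is a continuous-time form of the threshold schedules of Correa et al.~\cite{CFHOV21}. The correlation inequality behind all three theorems is a classical result in reliability theory, due to Birnbaum, Esary and Marshall~\cite{BEM66}.

\subsection{A rough outline of our approach}

Fix an element, and add the other elements from best to worst until they span it. In rank one, with many elements, the time this takes is exponentially distributed. In a general matroid it is the lifetime of a monotone system with independent components. By~\cite{BEM66}, its survival function crosses every exponential survival function at most once, and from above. Section~\ref{sec:prelim} states this \emph{ageing} property.

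Section~\ref{sec:chance} gives an exact identity that charges the offline optimum to the steps of the algorithm. The charge of a step depends on the matroid only through one survival function, and its coefficient changes sign at the acceptance threshold. Placing the crossing point at the threshold therefore reduces every step to the exponential case. This proves Theorems~\ref{thm:min} and~\ref{thm:max}.

The constant $\beta$ cannot be proved one step at a time in this way, because the optimal rank-one rule gives up weight early and recovers it later. In Section~\ref{sec:schedule} we design a whole price schedule that collects exactly a $1/\beta$ fraction of the optimum. We then use ageing to show that the schedule fits in the available time.

\section{Preliminaries and basic reductions}\label{sec:prelim}

Let $M=(N,\mathcal I)$ be a matroid with rank function $r$ and rank $\rho=r(N)$. We write $\spn(S)=\{e: r(S+e)=r(S)\}$, where $S+e$ stands for $S\cup\{e\}$. For $U\subseteq N$, let $U(p)$ be a fresh random set that contains each element of $U$ independently with probability $p$. All distributions are nonnegative and have finite mean.

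The following two reductions are standard. Their proofs are in Appendix~\ref{app:red}.

\begin{reduction}\label{red:levels}
We may assume that the elements have independent \emph{levels} $u_e$, uniform in $[0,1]$ and revealed on arrival. The weight of $e$ is $F^{-1}(1-u_e)$ in the maximization problem, and its cost is $F^{-1}(u_e)$ in the minimization problem.
\end{reduction}

Thus, a smaller level is better in both problems. Let $N_p=\{e:u_e\le p\}$, and let $\OPT$ be the basis found by the greedy algorithm in order of increasing level. It is optimal for both problems, and $|\OPT\cap N_p|=r(N_p)$ for every $p$.

\begin{reduction}\label{red:count}
If the output $T$ of an algorithm satisfies $c\cdot\E[|T\cap N_p|]\ge\E[r(N_p)]$ for all $p\in[0,1]$, then the algorithm is $c$-competitive for maximization.
\end{reduction}

For $A,U\subseteq N$ and $e\in N\setminus U$, the \emph{survival function} of $e$ with respect to $(A,U)$ is
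\[
f(p)=\Pr\big[e\notin\spn(A\cup U(p))\big].
\]
This is a non-increasing polynomial on $[0,1]$ with $f(0),f(1)\in\{0,1\}$. Hence, either $f\equiv0$, or $f\equiv1$, or $f$ decreases strictly from $1$ to $0$. In the last case we call $f$ \emph{proper}.

\begin{lemma}[Ageing~\cite{BEM66}]\label{lem:age}
Let $f$ be a proper survival function, and let $z\in(0,1)$. Let $\ell$ be either of the functions $\ell(p)=p$ and $\ell(p)=-\ln(1-p)$. Then
\[
f(p)\ge f(z)^{\ell(p)/\ell(z)}\quad\text{for }0\le p\le z,
\qquad
f(p)\le f(z)^{\ell(p)/\ell(z)}\quad\text{for }z\le p<1 .
\]
\end{lemma}

We include a proof in Appendix~\ref{app:missing}.

\section{Chance-based algorithm}\label{sec:chance}

\paragraph{Algorithmic overview.}
The algorithm has one parameter, $\theta\in(0,1)$. When an element arrives, the algorithm contracts the elements accepted so far and considers the instance formed by the current and future elements. It accepts if the current element has probability at least $\theta$ of belonging to the optimum of this instance. Algorithm~\ref{alg:chance} states the rule in terms of survival functions.

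\begin{algorithm}[ht]
\caption{\textsf{Chance-based algorithm}$(\theta)$}\label{alg:chance}
Let $T\leftarrow\varnothing$ and $U\leftarrow N$.\\
\For{every arriving element $e$}{
Remove $e$ from $U$.\\
Let $f_e$ be the survival function of $e$ with respect to $(T,U)$.\\
\lIf{$f_e(u_e)\ge\theta$}{add $e$ to $T$}
}
Return $T$.
\end{algorithm}

Define the \emph{threshold} $z_e$ to be $0$ if $f_e\equiv0$, to be $1$ if $f_e\equiv1$, and to be the solution of $f_e(z_e)=\theta$ if $f_e$ is proper. Both $f_e$ and $z_e$ are determined before $u_e$ is revealed. Almost surely, $e$ is accepted exactly when $u_e\le z_e$.

\paragraph{Analysis of feasibility.}
\begin{lemma}\label{lem:basis}
Algorithm~\ref{alg:chance} returns a basis of $M$.
\end{lemma}
\begin{proof}
If $e\in\spn(T)$, then $f_e\equiv0$ and $e$ is rejected. So $T$ stays independent. If $e$ is rejected, then $f_e\not\equiv1$, and so $e\in\spn(T\cup U)$. Hence, $T\cup U$ spans $N$ after every step, and $U$ is empty at the end.
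\end{proof}

\paragraph{Analysis of performance guarantees.}
The next lemma expresses both the output and the optimum as sums over the steps of the algorithm.

\begin{lemma}\label{lem:account}
For every adversarial order and every $p\in[0,1]$, the returned set $T$ satisfies
\[
\E[|T\cap N_p|]=\E\Big[\sum_{e\in N}\min\{p,z_e\}\Big],
\qquad
\E[r(N_p)]=\E\Big[\sum_{e\in N}\big(z_e+(p-z_e)f_e(p)\big)\Big].
\]
\end{lemma}
\begin{proof}
Condition on the history up to the moment at which the adversary names $e$. The level $u_e$ is still uniform, which gives the first identity.

For the second identity, let
\[
\Phi(A,U)=\E[r(A\cup U(p))]-r(A).
\]
The value of $\Phi$ on the state of the algorithm is $\E[r(N_p)]$ at the start and $0$ at the end. Consider the step in which $e$ arrives. Let $A$ be the set accepted before this step, and let $U$ be the set of elements that arrive after it. Then
\[
\Phi(A,U+e)=\Phi(A,U)+p\,f_e(p).
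\]
If $e$ is rejected, the new value is $\Phi(A,U)$. If $e$ is accepted, then $e\notin\spn(A)$, and the new value is
\[
\Phi(A+e,U)=\Phi(A,U)+f_e(p)-1 .
\]
Acceptance has conditional probability $z_e$. So the conditional expected decrease of $\Phi$ is
\[
p\,f_e(p)+z_e\big(1-f_e(p)\big)=z_e+(p-z_e)f_e(p).
\]
Summing over the steps completes the proof.
\end{proof}

We begin with maximization, where the two sums can be compared term by term for each $p$.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Run Algorithm~\ref{alg:chance} with $\theta=e^{-\xi}$. By Lemma~\ref{lem:account} and Reduction~\ref{red:count}, it suffices to show that in every step, writing $f=f_e$ and $z=z_e$,
\begin{equation}\label{eq:step}
z+(p-z)f(p)\le(1+\xi)\min\{p,z\}\qquad\forall p\in[0,1].
\end{equation}
If $f$ is constant, the left side equals $\min\{p,z\}$. So let $f$ be proper, and apply Lemma~\ref{lem:age} with $\ell(p)=p$.

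For $p\le z$, we have $1-f(p)\le1-e^{-\xi p/z}\le\xi p/z$. Therefore,
\[
z+(p-z)f(p)=p+(z-p)\big(1-f(p)\big)\le(1+\xi)p .
\]
For $p\ge z$, we have $f(p)\le e^{-\xi x}$, where $x=p/z$; this also holds at $p=1$, since $f(1)=0$. The function $(x-1)e^{-\xi x}$ is maximized at $x=1+1/\xi$, where its value is $e^{-1-\xi}/\xi=\xi$. Hence, $z+(p-z)f(p)\le(1+\xi)z$.
\end{proof}

For minimization, the comparison holds only after integrating over the levels. Let
\[
g(t)=F^{-1}(1-e^{-t})=\varphi(t^\gamma),\qquad p_t=1-e^{-t},
\]
and set $\varphi(0)=\varphi(0+)$. By concavity, $g$ is absolutely continuous on bounded intervals and grows at most polynomially. Its derivative is $g'(t)=\varphi'(t^\gamma)\gamma t^{\gamma-1}$, where the right derivative $\varphi'$ is nonnegative and non-increasing.

We abbreviate $k=1+\gamma$ and $K=K_\gamma$. Note that $K>1$. Indeed, if $X$ has the Gamma distribution with shape and mean $k$, then Jensen's inequality gives $1/\Gamma(k)=\E[X^{-\gamma}]>k^{-\gamma}$.

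\begin{lemma}\label{lem:minstep}
In every step of Algorithm~\ref{alg:chance} with $\theta=e^{-k}$, writing $f=f_e$ and $z=z_e$,
\[
\int_0^\infty\max\{z-p_t,0\}\,g'(t)\,dt\;\le\;K\int_0^\infty(z-p_t)f(p_t)\,g'(t)\,dt .
\]
Both integrals converge absolutely.
\end{lemma}

Before proving the lemma, we show how it implies the upper bound in Theorem~\ref{thm:min}. The matching lower bound is that of~\cite{LM24}, and Appendix~\ref{app:missing} contains a short proof of it.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:min}]
The cost of any basis $B$ is
\begin{equation}\label{eq:cost}
\rho\,g(0)+\int_0^\infty|B\setminus N_{p_t}|\,g'(t)\,dt .
\end{equation}
By Lemma~\ref{lem:basis}, we have $\E[\sum_e z_e]=\E[|T|]=\rho$. Subtracting each identity of Lemma~\ref{lem:account} from this equality gives
\[
\E[|T\setminus N_p|]=\E\Big[\sum_e\max\{z_e-p,0\}\Big],
\qquad
\E[|\OPT\setminus N_p|]=\E\Big[\sum_e(z_e-p)f_e(p)\Big].
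\]
Only finitely many pairs $(f_e,z_e)$ can occur, so we may exchange these expectations with the integral in~\eqref{eq:cost}. By Lemma~\ref{lem:minstep}, the expected integral for $B=T$ is at most $K$ times the expected integral for $B=\OPT$. The term $\rho\,g(0)$ is the same for both bases, and $K>1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minstep}]
If $f\equiv0$, both sides vanish. If $f\equiv1$, both integrals equal $\int_0^\infty e^{-t}g'(t)\,dt<\infty$.

Now let $f$ be proper. Write $z=1-e^{-\tau}$ and $s=k/\tau$. Lemma~\ref{lem:age} with $\ell(p)=-\ln(1-p)$ gives $f(p_t)\ge e^{-st}$ for $t\le\tau$, and $f(p_t)\le e^{-st}$ for $t\ge\tau$. The second bound implies absolute convergence. The coefficient $z-p_t=e^{-t}-e^{-\tau}$ changes sign at the same point $\tau$. Hence,
\[
(z-p_t)f(p_t)\ge(e^{-t}-e^{-\tau})e^{-st}\qquad\forall t\ge0 .
\]
It therefore suffices to prove that $\int_0^\infty\psi(t)g'(t)\,dt\ge0$, where
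\[
\psi(t)=(e^{-t}-e^{-\tau})\big(Ke^{-st}-\ind[t<\tau]\big).
\]
Let $t_0=\min\{\tau,(\ln K)/s\}>0$. The function $\psi$ is nonnegative before $t_0$ and nonpositive after $t_0$. Since $\varphi'$ is non-increasing,
\[
\int_0^\infty\psi(t)g'(t)\,dt\ge\varphi'(t_0^\gamma)\int_0^\infty\psi(t)\,\gamma t^{\gamma-1}\,dt .
\]
To evaluate the last integral, we use $\int_0^\infty e^{-at}\gamma t^{\gamma-1}dt=\Gamma(k)a^{-\gamma}$ and $K\Gamma(k)=k^\gamma$. This gives
\begin{align*}
\int_0^\infty\psi(t)\,\gamma t^{\gamma-1}\,dt
&=\Big(\frac{k}{s+1}\Big)^{\gamma}-e^{-\tau}\Big(\frac ks\Big)^{\gamma}-\int_0^\tau e^{-t}\gamma t^{\gamma-1}\,dt+e^{-\tau}\tau^\gamma\\
&=\Big(\frac{\tau}{1+\tau/k}\Big)^{\gamma}-\int_0^\tau e^{-t}\gamma t^{\gamma-1}\,dt\\
&=\int_0^\tau\Big[(1+t/k)^{-k}-e^{-t}\Big]\gamma t^{\gamma-1}\,dt\;\ge\;0 .
\end{align*}
The second equality uses $k/s=\tau$. The third holds because the derivative of $(t/(1+t/k))^\gamma$ is $\gamma t^{\gamma-1}(1+t/k)^{-k}$. The inequality follows from $1+t/k\le e^{t/k}$.
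\end{proof}

\section{Schedule-based algorithm}\label{sec:schedule}

In this section we prove Theorem~\ref{thm:hom}. The algorithm draws $|N|$ independent uniform numbers in $[0,1]$, sorts them, and assigns them to the elements in order of arrival. Since the order is uniformly random, this gives the elements independent uniform \emph{arrival times}, which are independent of the levels. The summands of a direct sum can be treated separately, so we assume that $M$ is homogeneous.

Let $f$ be the survival function of an element $e$ with respect to $(\varnothing,N\setminus\{e\})$. By homogeneity, it does not depend on $e$. If $f$ is constant, then all elements are loops or $N$ is independent, and the problem is trivial. We therefore assume that $f$ is proper. Let
\[
P(x)=\int_0^x f(u)\,du .
\]
An element of level $u$ belongs to $\OPT$ with probability $f(u)$, and so
\begin{equation}\label{eq:opt}
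\Pr[e\in\OPT\cap N_p]=P(p).
\end{equation}

For $x\in[0,1]$, define $y(x)$ and $t(x)$ by
\begin{equation}\label{eq:schedule}
\beta\,P(y(x))=P(x)-xf(x),
\qquad
t(x)=\int_0^x\frac{-f'(u)}{\beta f(y(u))}\,du .
\end{equation}
The function $P$ is strictly increasing, and $0\le P(x)-xf(x)\le P(x)$. So $y(x)$ is well defined and $y(x)<1$. In particular $f(y(x))>0$, the function $y$ is continuously differentiable, and $t$ is continuous and strictly increasing.

The algorithm raises its threshold to level $x$ at time $t(x)$. As we show below, $y(x)$ is the probability that a given element has passed the threshold by this time.

\begin{algorithm}[ht]
\caption{\textsf{Schedule-based algorithm}}\label{alg:schedule}
Let $T\leftarrow\varnothing$.\\
\For{every element $e$ arriving at a time $t_e\le t(1)$}{
Let $x$ be the solution of $t(x)=t_e$.\\
\lIf{$u_e\le x$ \textbf{and} $T+e\in\mathcal I$}{add $e$ to $T$}
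}
Return $T$.
\end{algorithm}

The main point is that the schedule ends before the arrivals do.

\begin{lemma}\label{lem:time}
$t(1)\le1$.
\end{lemma}

We first derive Theorem~\ref{thm:hom} from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Call an element \emph{eligible} if it arrives at time $t(x)$ for some $x\in[0,1]$ and has level at most $x$. Differentiating the first equation in~\eqref{eq:schedule} gives $y'(x)=x\,t'(x)$. By Lemma~\ref{lem:time}, the arrival time has density $1$ on all of $[0,t(1)]$. Hence, each element is eligible and arrives before time $t(x)$ with probability
\[
\int_0^x u\,t'(u)\,du=y(x),
\]
independently of the other elements.

At every moment, $T$ has the same span as the set of eligible elements seen so far. So an eligible element that arrives at time $t(x)$ is accepted with probability $f(y(x))$, whatever its level. It follows that
\begin{align*}
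\Pr[e\in T\cap N_p]
&=\int_0^1\min\{p,x\}\,f(y(x))\,t'(x)\,dx\\
&=\frac1\beta\int_0^1\min\{p,x\}\,\big(-f'(x)\big)\,dx
=\frac{P(p)}{\beta},
\end{align*}
where the last equality uses $f(1)=0$. Now compare with~\eqref{eq:opt}, sum over $e$, and apply Reduction~\ref{red:count}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
Fix $x\in(0,1)$, and write $y=y(x)$, $q=f(x)$ and $a=f(y)$. We claim that
\begin{equation}\label{eq:avail}
\beta a\ge q(1-\ln q)+\beta-1 .
\end{equation}
The lemma follows from this claim. Substituting $q=f(u)$ in~\eqref{eq:schedule} and using~\eqref{eq:beta}, we get
\[
t(1)\le\int_0^1\frac{dq}{q(1-\ln q)+\beta-1}=1 .
\]

It remains to prove~\eqref{eq:avail}. Since $f$ is strictly decreasing, we have $0<y<x$ and $0<a<1$. Choose $\sigma>0$ with $a=e^{-\sigma y}$. Lemma~\ref{lem:age} with $\ell(p)=p$ and $z=y$ gives $f(u)\ge e^{-\sigma u}$ on $[0,y]$ and $f(u)\le e^{-\sigma u}$ on $[y,x]$. The definition of $y$ can be written as
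\[
(\beta-1)\int_0^y f(u)\,du=\int_y^x f(u)\,du-xq .
\]
Bounding the two integrals and multiplying by $\sigma$ yields
\[
(\beta-1)(1-a)\le a-\big(e^{-\sigma x}+\sigma xq\big).
\]
The convex function $h\mapsto e^{-h}+hq$ has minimum value $q(1-\ln q)$, attained at $h=-\ln q$. Thus, $(\beta-1)(1-a)\le a-q(1-\ln q)$, which rearranges to~\eqref{eq:avail}.
\end{proof}

Homogeneity is what allows one schedule to serve all elements. In a general matroid, elements with different survival functions need different schedules. The cheap elements accepted under one schedule may then span valuable elements that follow another. This is the obstacle to extending the proof.

\appendix

\section{Formal Proofs of Reductions}\label{app:red}

\begin{proof}[Proof of Reduction~\ref{red:levels}]
If $u$ is uniform in $[0,1]$, then both $F^{-1}(u)$ and $F^{-1}(1-u)$ have distribution $F$. When a weight or cost is revealed, the algorithm draws the level from its conditional distribution given this value, using fresh randomness. The resulting levels are independent and uniform, and they determine the weights or costs as stated.
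\end{proof}

\begin{proof}[Proof of Reduction~\ref{red:count}]
For $x\ge0$, let $p(x)=1-F(x)$. Almost surely, the elements of weight greater than $x$ are those of $N_{p(x)}$. Hence, the expected weight of a random set $S$ is $\int_0^\infty\E[|S\cap N_{p(x)}|]\,dx$. Apply this formula to $S=T$ and to $S=\OPT$.
\end{proof}

\section{Missing Proofs}\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:age}]
Let $\mathcal D$ be a possibly empty family of subsets of $U$ that is closed under taking subsets. Let $H(x)=\Pr[U(1-x)\in\mathcal D]$, which is non-decreasing in $x$. We first show by induction on $|U|$ that
\begin{equation}\label{eq:bem}
H(x^\lambda)\ge H(x)^\lambda\qquad\forall x\in[0,1],\ \lambda\in(0,1].
\end{equation}
If $U$ is empty, then $H$ is the constant $0$ or $1$, and the claim holds.

Otherwise, fix an element of $U$. Let $H_0$ and $H_1$ be the values of $H(x)$ conditioned on this element being absent and present, respectively. Then $H_1\le H_0$ and $H(x)=H_1+x(H_0-H_1)$. Applying the induction hypothesis to the two conditioned families gives
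\[
H(x^\lambda)\ge x^\lambda H_0^\lambda+(1-x^\lambda)H_1^\lambda
=H_1^\lambda+\big[(xH_0)^\lambda-(xH_1)^\lambda\big].
\]
The bracket is the increase of the concave function $h\mapsto h^\lambda$ over an interval of length $x(H_0-H_1)$ that starts at $xH_1$. It is at least the increase over the interval of the same length that starts at $H_1$, which is $H(x)^\lambda-H_1^\lambda$. This proves~\eqref{eq:bem}.

Now take $\mathcal D=\{S\subseteq U: e\notin\spn(A\cup S)\}$, so that $f(p)=H(1-p)$. Let $0<p\le p'<1$ and $\lambda=\ell(p)/\ell(p')$. We have $1-p\ge(1-p')^\lambda$. This is an equality for the logarithmic $\ell$, and it is Bernoulli's inequality for the linear $\ell$. By~\eqref{eq:bem}, we get $f(p)\ge f(p')^\lambda$. The two statements of the lemma follow by letting $z$ be the larger and the smaller of the two points, respectively. The case $p=0$ holds because $f(0)=1$.
\end{proof}

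\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:min}]
Take the rank-one uniform matroid on $n$ elements, and let $F(x)=1-\exp(-x^{1/\gamma})$. This distribution is $\gamma$-concave, with $\varphi(x)=x$. The expected minimum cost is $\Gamma(1+\gamma)\,n^{-\gamma}$.

The order is irrelevant by symmetry. By backward induction, the optimal online cost $V_n$ satisfies $V_1=\Gamma(1+\gamma)$ and
\[
V_{n+1}=V_n-\int_0^{V_n}F(x)\,dx\;\ge\;V_n\Big(1-\frac{\gamma}{1+\gamma}\,V_n^{1/\gamma}\Big),
\]
where the inequality uses $F(x)\le x^{1/\gamma}$. The recurrence shows that $V_n$ decreases to $0$.

Let $s_n=V_n^{-1/\gamma}$. Then $s_n\to\infty$, and for large $n$,
\[
s_{n+1}\le s_n\Big(1-\frac{\gamma}{(1+\gamma)s_n}\Big)^{-1/\gamma}=s_n+\frac1{1+\gamma}+o(1).
\]
Hence, $V_n\ge(1-o(1))\,(1+\gamma)^\gamma n^{-\gamma}$, and the ratio to the expected minimum is at least $K_\gamma-o(1)$.
\end{proof}

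\end{document}
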